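# A short proof of the Gabriyelyan–Kąkol small base theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan and Kąkol characterized the points at which a space has a countable $cn$-, $ck$- or $cp$-network by means of small bases satisfying a condition (D). We prove the three characterizations at once, from the definitions, using index sequences that take only two values. The construction also identifies the resulting network exactly. An example shows that the neighborhoods in the theorem cannot in general be chosen open.

## 1. Introduction

Spaces are Hausdorff and $\mathbb N=\{1,2,\dots\}$. As in [1], neighborhoods, and hence the members of a base at a point, need not be open.

### Networks

Fix a point $x$ of a space $X$. Call a family $\mathcal A$ of subsets of $X$, all containing $x$,

- **$cn$-large** if $\bigcup\mathcal A$ is a neighborhood of $x$;
- **$ck$-large** if $x$ has a neighborhood each of whose compact subsets is covered by finitely many members of $\mathcal A$;
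- **$cp$-large** if $\mathcal A\ne\emptyset$ and every set $A$ with $x\in\overline A\setminus A$ has infinite intersection with some member of $\mathcal A$.

For a family $\mathcal N$ of subsets of $X$ and a neighborhood $O$ of $x$, put
$$\mathcal N(O)=\{N\in\mathcal N: x\in N\subseteq O\}.$$
For $\mathfrak n\in\{cn,ck,cp\}$, the family $\mathcal N$ is an **$\mathfrak n$-network at $x$** if $\mathcal N(O)$ is $\mathfrak n$-large for every neighborhood $O$ of $x$. This is Definition 1.3 of [1], written in one notation.

### Small bases

Order $\mathbb N^{\mathbb N}$ coordinatewise. A **small base at $x$** is a neighborhood base $\mathcal U=\{U_\alpha:\alpha\in\mathbf M\}$ at $x$, with $\mathbf M\subseteq\mathbb N^{\mathbb N}$, such that $U_\beta\subseteq U_\alpha$ whenever $\alpha\le\beta$. For $\alpha\in\mathbf M$ and $k\in\mathbb N$, put
$$D_k(\alpha)=\bigcap\{U_\beta:\beta\in\mathbf M,\ \beta_i=\alpha_i\text{ for all }i\le k\}.$$
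Thus $x\in D_k(\alpha)\subseteq U_\alpha$. The family $\mathcal D_{\mathcal U}$ of all these sets is countable, because $D_k(\alpha)$ depends only on $(\alpha_1,\dots,\alpha_k)$. The base satisfies **condition (D)** if
$$U_\alpha=\bigcup_{k\in\mathbb N}D_k(\alpha)\qquad\text{for every }\alpha\in\mathbf M.$$

The main result of [1] is the following.

**Theorem 1** (Gabriyelyan–Kąkol [1, Theorem 1.11]). *Let $x\in X$ and $\mathfrak n\in\{cn,ck,cp\}$. Then $X$ has a countable $\mathfrak n$-network at $x$ if and only if it has a small base $\mathcal U$ at $x$ that satisfies (D) and for which $\mathcal D_{\mathcal U}$ is a countable $\mathfrak n$-network at $x$. For $\mathfrak n=cn$, the requirement on $\mathcal D_{\mathcal U}$ follows from (D).*

### Previous work

The proof in [1] starts from a network $\{N_i\}$ and forms the sets
$$\bigcup_{i\in\mathbb N}\ \bigcap_{l=1}^{\alpha_i}N_{i-1+l}.$$
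It treats isolated points separately. At other points, it lists the infinitely many indices $n_1<n_2<\cdots$ of network members inside a given neighborhood, and defines $\alpha_i$ by the distance from $i$ to the next such index. Computations with nested unions and intersections then give (D). The $ck$ and $cp$ cases each require a further argument, after the network has been closed under finite unions.

I know of no simpler proof in the later literature. Bao, Zhang and Xu [4, Section 3] use the same construction for gyrogroups, keeping all indices that give neighborhoods, and quote the $cn$ case of Theorem 1 from [1]. An earlier analogue for bases of the whole topology is due to Gabriyelyan, Kąkol, Kubzdela and López-Pellicer [3]. I know that result through its statement in [1], and make no comparison with its proof.

### What is new

1. **A shorter proof of Theorem 1 (Section 2).** Each coordinate of $\alpha$ switches one network member on or off. A single inclusion then gives both (D) and the network property in all three cases. The auxiliary intersections, the coding of gaps, the closure under unions and the case of an isolated point all disappear. The proof uses no outside result and no separation axiom.
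2. **A more precise conclusion (Section 3).** One can take $\mathbf M\subseteq\{1,2\}^{\mathbb N}$, with $\mathcal D_{\mathcal U}$ consisting exactly of $\{x\}$ and the finite unions of those members of the given network that contain $x$.
3. **A limit to the theorem (Section 4).** Its $cn$ case is false if the base must consist of open sets.

Coding a set by the network members it contains is an old device. It underlies, for example, the bound $\chi(X,x)\le 2^{cn_\chi(X,x)}$ on the character noted in [2]. The point here is that this code already proves all of Theorem 1.

For completeness, Section 5 proves the two general theorems of [1] on topological groups.

## 2. Proof of Theorem 1

We use two immediate facts about families of sets containing $x$. The second is also noted in [2].

**(a)** *If $\mathcal A$ is $\mathfrak n$-large and each member of $\mathcal A$ lies in a member of $\mathcal B$, then $\mathcal B$ is $\mathfrak n$-large.* Indeed, enlarging sets enlarges their union, preserves finite covers and preserves infinite intersections.

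**(b)** *Every $\mathfrak n$-large family $\mathcal A$ is $cn$-large.* For $ck$, apply the definition to singletons. For $cp$, the set $A=X\setminus\bigcup\mathcal A$ omits $x$ and meets no member of $\mathcal A$, so $x\notin\overline A$.

**From a network to a base.** Let $\mathcal N$ be a countable $\mathfrak n$-network at $x$. List its members containing $x$ as $N_1,N_2,\dots$, allowing repetitions. For $\alpha\in\{1,2\}^{\mathbb N}$, put
$$U_\alpha=\bigcup\{N_i:\alpha_i=1\}.$$
Let $\mathbf M$ be the set of those $\alpha$ for which $U_\alpha$ is a neighborhood of $x$, and let $\mathcal U=\{U_\alpha:\alpha\in\mathbf M\}$. Increasing $\alpha$ only removes terms from the union, so $\alpha\le\beta$ implies $U_\beta\subseteq U_\alpha$.

Every $\beta$ in the intersection defining $D_k(\alpha)$ has $\beta_k=\alpha_k$. Hence
$$N_k\subseteq D_k(\alpha)\subseteq U_\alpha\qquad\text{whenever }\alpha\in\mathbf M\text{ and }\alpha_k=1.\tag{$*$}$$
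The sets $N_k$ on the left have union $U_\alpha$, so (D) holds.

Given a neighborhood $O$ of $x$, put $\alpha_i=1$ if $N_i\subseteq O$, and $\alpha_i=2$ otherwise. Then $U_\alpha=\bigcup\mathcal N(O)\subseteq O$, and $\alpha\in\mathbf M$ by (b). So $\mathcal U$ is a base at $x$. By $(*)$, each $N_k\in\mathcal N(O)$ lies in $D_k(\alpha)\in\mathcal D_{\mathcal U}(O)$. By (a), $\mathcal D_{\mathcal U}$ is an $\mathfrak n$-network at $x$.

**From a base to a network.** Since $\mathcal D_{\mathcal U}$ is countable, only the last sentence of the theorem remains to be proved. Let $\mathcal U$ be any small base at $x$ satisfying (D). Given a neighborhood $O$ of $x$, choose $U_\alpha\subseteq O$. The sets $D_k(\alpha)$ belong to $\mathcal D_{\mathcal U}(O)$, and their union is the neighborhood $U_\alpha$. Thus $\mathcal D_{\mathcal U}$ is a $cn$-network at $x$. ∎

The rest of the paper is not needed for Theorem 1.

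## 3. The network $\mathcal D_{\mathcal U}$, exactly

**Proposition 2.** *In the construction above, list each member of $\mathcal N(X)$ infinitely often. Then, for all $\alpha\in\mathbf M$ and $k\in\mathbb N$,*
$$D_k(\alpha)=\{x\}\cup\bigcup\{N_i:i\le k,\ \alpha_i=1\}.$$
*Consequently, $\mathcal D_{\mathcal U}$ consists exactly of $\{x\}$ and the unions of nonempty finite subfamilies of $\mathcal N(X)$.*

*Proof.* The inclusion $\supseteq$ holds by the definition of $U_\beta$. Let $y$ lie outside the right-hand side. Define $\beta\in\{1,2\}^{\mathbb N}$ by $\beta_i=\alpha_i$ for $i\le k$, and for $i>k$ let $\beta_i=1$ exactly when $y\notin N_i$. Every member of $\mathcal N(X)$ is listed after position $k$, so
$$U_\beta=\bigcup\mathcal N(X\setminus\{y\}).$$
By (b), this is a neighborhood of $x$, and it omits $y$. Thus $\beta\in\mathbf M$ and $y\notin D_k(\alpha)$.

If $\alpha\in\{1,2\}^{\mathbb N}$ is eventually $1$, then $U_\alpha=\bigcup\mathcal N(X)$, so $\alpha\in\mathbf M$. Hence every finite word in $\{1,2\}$ begins some element of $\mathbf M$. This gives the last assertion. ∎

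## 4. The base cannot always be open

Neither the construction in [1] nor ours need produce open sets. For $cn$-networks this is unavoidable.

**Proposition 3.** *There is a $\sigma$-compact Tychonoff space with a countable $cn$-network at a point, but with no small base of open sets at that point satisfying (D).*

*Proof.* Let $H$ be the countable set of polynomials with rational coefficients that are strictly positive on $[0,1]$. By the Weierstrass approximation theorem, $H$ is dense in the product space $[0,\infty)^{[0,1]}$. In this product put
$$K_h=\prod_{t\in[0,1]}[h(t),2h(t)]\quad(h\in H),\qquad X=\{0\}\cup\bigcup_{h\in H}K_h.$$
Each $K_h$ is compact and contains $h$. So $X$ is $\sigma$-compact and $H$ is dense in $X$.

The sets
$$O(F,\varepsilon)=\{y\in X:y(t)<\varepsilon\text{ for all }t\in F\},$$
with $F\subseteq[0,1]$ finite and $\varepsilon>0$, form a base at $0$. If $K_h$ meets $O(F,\varepsilon/2)$, then $2h<\varepsilon$ on $F$, and so $K_h\subseteq O(F,\varepsilon)$. Hence the sets $K_h\cup\{0\}$ form a countable $cn$-network at $0$.

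Suppose that $\mathcal U$ is a small base of open sets at $0$ satisfying (D). Consider the pairs $(D,h)\in\mathcal D_{\mathcal U}\times H$ for which $\overline{D\cap K_h}$ has nonempty interior in $K_h$. For each such pair, fix a nonempty basic open set $B_{D,h}$ of the product $K_h$ inside that closure. There are countably many of these sets, and each restricts finitely many coordinates. Choose $t\in[0,1]$ that none of them restricts.

Take $U\in\mathcal U$ with $U\subseteq O(\{t\},1)$, and let $s=\sup\{y(t):y\in U\}\le1$. Since $U$ is open and $H$ is dense, we have $s>0$, and there is $h\in H\cap U$ with $h(t)>s/2$.

By (D), the nonempty open subset $U\cap K_h$ of $K_h$ is covered by countably many sets $D\in\mathcal D_{\mathcal U}$ contained in $U$. By the Baire category theorem for the compact Hausdorff space $K_h$, the set $B_{D,h}$ is defined for one of these $D$. Since $B_{D,h}\subseteq\overline U$, all its points satisfy $y(t)\le s$. But $B_{D,h}$ does not restrict the coordinate $t$, so it contains a point with $y(t)=2h(t)>s$. This is a contradiction. ∎

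## 5. The theorems on groups

A space has **countable $\mathfrak n$-character** if it has a countable $\mathfrak n$-network at each point. A **$\mathfrak G$-base** of a topological group is a small base at the identity $e$ with $\mathbf M=\mathbb N^{\mathbb N}$.

A space has the **strong Pytkeev property** if each point $x$ admits a countable family $\mathcal D$ of sets with the following property: for every neighborhood $O$ of $x$ and every $A$ with $x\in\overline A\setminus A$, some $D\in\mathcal D$ lies in $O$ and has infinite intersection with $A$. In that case $\{x\}$ and the sets $D\cup\{x\}$ form a countable $cp$-network at $x$.

The next theorem is the main application in [1]. Its proof there uses both the small base construction and the theorem of Banakh and Leiderman [5] that countable $cp$-networks at a point are $ck$-networks. Neither is needed. The category argument below is not new: it is that of [1], applied directly to the network as in Banakh and Hryniv [6, Theorem 1].

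**Theorem 4** ([1, Theorem 1.12]). *For a Baire topological group $G$, the following are equivalent:*

1. *$G$ is metrizable.*
2. *$G$ has the strong Pytkeev property.*
3. *$G$ has countable $ck$-character.*
4. *$G$ has countable $cn$-character.*
5. *$G$ has a $\mathfrak G$-base satisfying (D).*

*Proof.* Assume (1). Countable neighborhood bases witness (2) and (3). If $(V_n)$ is a decreasing base at $e$, then $U_\alpha=V_{\alpha_1}$ witnesses (5), because $D_k(\alpha)=U_\alpha$.

Each of (2) and (3) implies (4) by (b). Condition (5) implies (4) by the last sentence of Theorem 1 and translation.

Assume (4), and let $\mathcal N$ be a countable $cn$-network at $e$. Given a neighborhood $O$ of $e$, choose a closed neighborhood $V$ of $e$ with $VV^{-1}\subseteq O$. The countable union $\bigcup\mathcal N(V)$ has nonempty interior. As $G$ is Baire, the closure of some $N\in\mathcal N(V)$ contains a nonempty open set $W$. Then
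$$e\in WW^{-1}\subseteq\overline N\,\overline N^{-1}\subseteq VV^{-1}\subseteq O.$$
So the countable family $\{\overline N\,\overline N^{-1}:N\in\mathcal N\}$ contains a neighborhood base at $e$. By the Birkhoff–Kakutani theorem [7, Theorem 9.1], a Hausdorff topological group with a countable base at the identity is metrizable. ∎

Fact (a) also merges the three cases of the separability theorem [1, Theorem 1.6]. An **$\mathfrak n$-network in a space** is a family that is an $\mathfrak n$-network at every point. The regular spaces with a countable $cn$-, $ck$- or $cp$-network are, respectively, the cosmic spaces, the $\aleph_0$-spaces and the $\mathfrak P_0$-spaces [2, Section 1].

**Theorem 5** ([1, Theorem 1.6]). *A topological group $G$ has a countable $\mathfrak n$-network if and only if it is separable and has a countable $\mathfrak n$-network at $e$.*

*Proof.* For necessity, choosing one point from each nonempty member of the network gives a countable dense set.

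Conversely, let $S$ be countable and dense, and let $\mathcal N$ be a countable $\mathfrak n$-network at $e$. Consider the countable family
$$\mathcal P=\{sNN':s\in S,\ N,N'\in\mathcal N\}.$$
Fix $g\in G$ and a neighborhood $gO$ of $g$. Choose a symmetric neighborhood $V$ of $e$ with $V^3\subseteq O$. By (b), the set $g\,(\bigcup\mathcal N(V))^{-1}$ is a neighborhood of $g$, so it contains some $s\in S$. Then $s\in gV$, and $g\in sN$ for some $N\in\mathcal N(V)$. For every $N'\in\mathcal N(V)$,
$$g\in gN'\subseteq sNN'\subseteq gV^3\subseteq gO.$$
The sets $gN'$ form an $\mathfrak n$-large family at $g$. By (a), $\mathcal P$ is an $\mathfrak n$-network at $g$. ∎
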